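\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}
\def\R{\mathbb R}
\def\f{\varphi}

\begin{document}

\title{The Sobolev and Hardy constants for the fractional\\ Navier Laplacian via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
Musina and Nazarov showed that, for $0<m<\frac n2$, the Navier Laplacian of order $m$ on a bounded domain has the same Sobolev and Hardy constants as the fractional Laplacian on $\R^n$. We derive this, for all orders at once, from the weak maximum principle for the heat equation.
\par}

\bigskip

\section{Introduction}

Let $n\ge1$, $0<m<\frac n2$ and $2^*_m=\frac{2n}{n-2m}$. We write $(-\Delta)^s$ for the Fourier multiplier on $\R^n$ with symbol $|\xi|^{2s}$. The inverse of $(-\Delta)^{m/2}$ is the Riesz potential
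$$
If=\gamma\,|x|^{m-n}\star f,\qquad
\gamma=\frac{\Gamma(\frac{n-m}2)}{2^m\pi^{n/2}\,\Gamma(\frac m2)}.
$$
By the Hardy--Littlewood--Sobolev inequality, $I:L^2(\R^n)\to L^{2^*_m}(\R^n)$ is bounded, see \cite[Ch.~V, \S1]{St}. Its range is the space $\mathcal D^m(\R^n)$, which carries the ``Dirichlet'' form $Q^D_m[u]=\|(-\Delta)^{m/2}u\|_2^2$. The Sobolev and Hardy constants are
$$
\mathcal S_m=\inf_{0\ne u\in\mathcal D^m(\R^n)}\frac{Q^D_m[u]}{\|u\|^2_{2^*_m}},\qquad
\mathcal H_m=\inf_{0\ne u\in\mathcal D^m(\R^n)}\frac{Q^D_m[u]}{\||x|^{-m}u\|^2_2}.
$$
Both are positive. Their values, which we shall not need, can be found in \cite{CoTa} and \cite{He}.

Now let $\Omega\subset\R^n$ be a bounded smooth domain. All functions are real valued, and those given on a domain are extended by zero. Let $(\f_j)$ be an orthonormal basis of $L^2(\Omega)$ made of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$\,. The ``Navier'' Laplacian of order $m$ is the operator associated with the form
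$$
Q^N_m[u]=\sum_{j\ge1}\lambda_j^m(u,\f_j)^2,\qquad
\widetilde H^m_N(\Omega)=\{u\in L^2(\Omega)\,:\,Q^N_m[u]<\infty\},
$$
and the corresponding constants are
$$
\mathcal S^N_m=\inf_{0\ne u\in\widetilde H^m_N(\Omega)}\frac{Q^N_m[u]}{\|u\|^2_{2^*_m}},\qquad
\mathcal H^N_m=\inf_{0\ne u\in\widetilde H^m_N(\Omega)}\frac{Q^N_m[u]}{\||x|^{-m}u\|^2_2}.
$$
The purpose of this note is to give a short proof of the two main results of Musina and Nazarov \cite{MN}.

\begin{Theorem}\label{T:S}
For every $m\in(0,\frac n2)$ and every bounded smooth domain $\Omega\subset\R^n$,
$$\mathcal S^N_m=\mathcal S_m.$$
\end{Theorem}

\begin{Theorem}\label{T:H}
For every $m\in(0,\frac n2)$ and every bounded smooth domain $\Omega\subset\R^n$ containing the origin,
$$\mathcal H^N_m=\mathcal H_m.$$
\end{Theorem}

The condition $0\in\Omega$ is tacit in \cite{MN}. It cannot be omitted, see Remark \ref{R:origin}.

For integer $m$ these results go back to \cite{VdV, Mit, GGS}, and for $m\in(0,1)$ Theorem \ref{T:S} appeared in \cite{FL}. The only earlier proof for all real orders that we know is the one in \cite{MN}. It splits into two cases according to the parity of $\lceil m\rceil$, and removes the integer powers of the Laplacian one at a time. The remaining fractional power is handled by a truncation theorem and by the comparison and limit theorems of \cite{FL, FL2}, all of which rest on the extensions of Caffarelli--Silvestre \cite{CaSi} and Stinga--Torrea \cite{ST}.

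We keep two ideas from these papers. One is to majorize $u$ by the Riesz potential of the modulus of its Navier Laplacian of order $\frac m2$, as is done in the first case of \cite[Section 3]{MN}. The other is to dilate $\Omega$ until it fills $\R^n$, as in \cite{FL, FL2}. The simplification comes from applying both ideas to the inverse operators. A negative power of the Laplacian, of any order, is an integral of the heat flow against a positive weight. Thus it is enough to compare two solutions of the heat equation, and $m$ enters only through the weight. We need no extension problem, no description of $\widetilde H^m_N(\Omega)$, and no distinction of cases.

The facts about the heat flow that we use are classical. For the semigroup formula and the domination of heat kernels see \cite{Da, Sti}, and for their use in estimating Green functions see \cite{SV}. Estimate (\ref{eq:Kac}) below is a form of Kac's principle of not feeling the boundary \cite{Kac}. For $m<2$, part $i)$ of Lemma \ref{L:main} follows from \cite[Theorem 3]{FL2}, where the proof is different. The heat flow was also applied recently in \cite{INNT} to another question on $Q^N_m$, namely its behavior under $u\mapsto|u|$.

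\section{Preliminaries}

\paragraph{1.} We recall the weak maximum principle \cite[\S2.3.3]{Ev}. Let $w$ be continuous on $\overline\Omega\times[0,\infty)$ and solve $\partial_tw=\Delta w$ classically in $\Omega\times(0,\infty)$. If $w\ge c$ for $t=0$ and for $x\in\partial\Omega$, where $c$ is a constant, then $w\ge c$ everywhere.

\paragraph{2.} Let $g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The substitution $s=|x|^2/4t$ shows that
\begin{equation}\label{eq:g}
g_t(x)\le C_n|x|^{-n},\qquad
\frac1{\Gamma(\frac m2)}\int\limits_0^\infty t^{\frac m2-1}g_t(x)\,dt=\gamma\,|x|^{m-n},
\end{equation}
where $C_n$ depends only on $n$. If $f$ is continuous and has compact support, then $g_t\star f$ solves the heat equation on $\R^n$ and is continuous up to $t=0$, with initial value $f$. By Fubini's theorem,
\begin{equation}\label{eq:I}
If(x)=\frac1{\Gamma(\frac m2)}\int\limits_0^\infty t^{\frac m2-1}(g_t\star f)(x)\,dt,
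\end{equation}
and the integral converges absolutely for every $x$.

\paragraph{3.} The Navier counterpart of $I$ is the bounded operator on $L^2(\Omega)$ given by
$$
I_\Omega f=\sum_{j\ge1}\lambda_j^{-m/2}(f,\f_j)\,\f_j .
$$
It maps $L^2(\Omega)$ bijectively onto $\widetilde H^m_N(\Omega)$, and $Q^N_m[I_\Omega f]=\|f\|_2^2$.

For $f\in C^\infty_0(\Omega)$, the function $v_\Omega(\cdot,t)=\sum_je^{-\lambda_jt}(f,\f_j)\f_j$ solves the heat equation in $\Omega$, equals $f$ at $t=0$ and vanishes on $\partial\Omega$. It is smooth on $\overline\Omega\times[0,\infty)$, see \cite[\S7.1.3]{Ev}. Moreover,
\begin{equation}\label{eq:IO}
I_\Omega f(x)=\frac1{\Gamma(\frac m2)}\int\limits_0^\infty t^{\frac m2-1}v_\Omega(x,t)\,dt
\qquad\text{for a.e. }x\in\Omega.
\end{equation}
Indeed, the integral converges in $L^2(\Omega)$ because $\|v_\Omega(\cdot,t)\|_2\le e^{-\lambda_1t}\|f\|_2$, and the two sides have the same scalar product with each $\f_j$.

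\paragraph{4.} The next lemma compares $I_\Omega$ with $I$.

\begin{Lemma}\label{L:main}
$i)$ If $f\in L^2(\Omega)$, then $|I_\Omega f|\le I|f|$ a.e.\ in $\R^n$.

$ii)$ If $0\in\Omega$ and $f\in C^\infty_0(\R^n)$, then $I_{k\Omega}f\to If$ a.e.\ in $\R^n$ as $k\to\infty$, $k\in\mathbb N$.
\end{Lemma}

\proof
$i)$ First let $f\in C^\infty_0(\Omega)$. The functions $g_t\star|f|\pm v_\Omega$ solve the heat equation in $\Omega$, and they are nonnegative for $t=0$ and on $\partial\Omega$. By the maximum principle,
\begin{equation}\label{eq:dom}
|v_\Omega|\le g_t\star|f| .
\end{equation}
Now (\ref{eq:I}) and (\ref{eq:IO}) give $|I_\Omega f|\le I|f|$. The inequality extends to $f\in L^2(\Omega)$ by density, since $I_\Omega$ and $I$ are continuous from $L^2$ to $L^2$ and to $L^{2^*_m}$, respectively.

$ii)$ For large $k$ the domain $k\Omega$ contains ${\rm supp}\,f$, and $d_k={\rm dist}({\rm supp}\,f,\partial(k\Omega))\to\infty$. The function $g_t\star f-v_{k\Omega}$ solves the heat equation in $k\Omega$ and vanishes for $t=0$. On $\partial(k\Omega)$ it equals $g_t\star f$, so its modulus there is at most $C_n\|f\|_1d_k^{-n}$ by (\ref{eq:g}). The maximum principle yields
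\begin{equation}\label{eq:Kac}
|g_t\star f-v_{k\Omega}|\le C_n\|f\|_1\,d_k^{-n}\qquad\text{in }k\Omega\times(0,\infty).
\end{equation}
Hence $v_{k\Omega}(x,t)\to(g_t\star f)(x)$ for all $x\in\R^n$ and $t>0$. By (\ref{eq:dom}) and dominated convergence, the integral (\ref{eq:IO}) for the domain $k\Omega$ tends to the integral (\ref{eq:I}).
\QED

\section{Proof of Theorems \ref{T:S} and \ref{T:H}}

Let $\|u\|_X$ stand for $\|u\|_{2^*_m}$ in Theorem \ref{T:S} and for $\||x|^{-m}u\|_2$ in Theorem \ref{T:H}. In the first case we translate $\Omega$ so that $0\in\Omega$. Put
$$
K=\sup_{0\ne f\in L^2(\R^n)}\frac{\|If\|_X}{\|f\|_2},\qquad
K(\Omega)=\sup_{0\ne f\in L^2(\Omega)}\frac{\|I_\Omega f\|_X}{\|f\|_2}.
$$
Since $Q^D_m[If]=\|f\|_2^2$ and $Q^N_m[I_\Omega f]=\|f\|_2^2$, the two constants to be compared are $K^{-2}$ and $K(\Omega)^{-2}$. So we have to show that $K(\Omega)=K$.

\paragraph{1.} \underline{$K(\Omega)\le K$}. For $f\in L^2(\Omega)$, part $i)$ of Lemma \ref{L:main} gives
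\begin{equation}\label{eq:upper}
\|I_\Omega f\|_X\le\big\|I|f|\big\|_X\le K\|f\|_2 .
\end{equation}

\paragraph{2.} \underline{$K\le K(\Omega)$}. The domain $k\Omega$ has eigenvalues $k^{-2}\lambda_j$ and eigenfunctions $k^{-n/2}\f_j(\cdot/k)$. Therefore $I_{k\Omega}[f(\cdot/k)]=k^m(I_\Omega f)(\cdot/k)$. Since
$$
\|u(\cdot/k)\|_X=k^{\frac n2-m}\|u\|_X,\qquad \|f(\cdot/k)\|_2=k^{\frac n2}\|f\|_2,
$$
we have $K(k\Omega)=K(\Omega)$. For $f\in C^\infty_0(\R^n)$, part $ii)$ of Lemma \ref{L:main} and Fatou's lemma now give
$$
\|If\|_X\le\liminf_{k\to\infty}\|I_{k\Omega}f\|_X\le K(\Omega)\|f\|_2 .
$$
Finally, any $f\in L^2(\R^n)$ is the $L^2$ limit of functions $f_h\in C_0^\infty(\R^n)$. Then $If_h\to If$ in $L^{2^*_m}$, hence a.e.\ along a subsequence, and $\|If\|_X\le K(\Omega)\|f\|_2$ by Fatou's lemma again. This proves both theorems.
\QED

\begin{Remark}\label{R:origin}
Inequality (\ref{eq:upper}) holds for any position of the origin. Its first part is strict for $f\ne0$, because $I|f|>0$ on $\R^n$ while $I_\Omega f$ vanishes outside $\Omega$. In particular, $\mathcal H^N_m>\mathcal H_m$ whenever $\mathcal H^N_m$ is attained. This happens if $0\notin\overline\Omega$, since then $|x|^{-m}$ is bounded on $\Omega$ and $I_\Omega$ is compact on $L^2(\Omega)$.
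\end{Remark}

\begin{Remark}[Non-Hilbertian case]
Let $0<m<n$, $1<p<\frac nm$ and $p\le q\le p^*_m=\frac{np}{n-mp}$. Put $\|u\|_X=\||x|^{-b}u\|_q$ with $b=m-\frac np+\frac nq$. If $0\in\Omega$, then
$$
\sup_{0\ne f\in C^\infty_0(\Omega)}\frac{\|I_\Omega f\|_X}{\|f\|_p}
=\sup_{0\ne f\in L^p(\R^n)}\frac{\|If\|_X}{\|f\|_p}.
$$
Indeed, for test functions the proof of Lemma \ref{L:main} requires only $0<m<n$. Also, $\|u(\cdot/k)\|_X=k^{\frac np-m}\|u\|_X$, and $I:L^p(\R^n)\to L^{p^*_m}(\R^n)$ is bounded. So Steps 1 and 2 apply with $p$ in place of $2$. The choices $q=p^*_m$ and $q=p$ give the $L^p$ Sobolev and Hardy constants of any real order; compare \cite{GGS} for integer $m$.
\end{Remark}

\end{document}
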